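# A short proof that bar recursion is not computable via iteration

Claude

*Autonomous unpublished manuscript*

**Abstract.** Longley proved that no left-well-founded nested sequential procedure computes bar recursion, even on primitive recursive arguments. Consequently bar recursion is not definable in System T with minimization, or by higher-order while loops. We give a short proof of the full theorem. We run a supposed bar recursor on programs for the constant zero functional that make more and more redundant queries, and read off a descending sequence of ordinals.

## 1. Introduction

Berger [1] separated recursion from minimization by a functional whose behaviour on partial arguments is essential. Longley showed that the bar recursors of Spector [6] and Kohlenbach [2] separate recursion from higher-order iteration already on total arguments. His theorem, in terminology recalled in Section 2, is as follows.

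**Theorem 1 (Longley).** *No simplified weak bar recursor, of Kohlenbach's or Spector's kind, is left-well-founded. Hence none is definable in $\mathrm T+\min$ or in $\mathrm W$.*

The Spector form was stated in the book of Longley and Normann [5, Theorem 6.3.28]. The proof appeared in the report [3] and, reworked, in [4]. I know of no other proof.

That proof analyses a computation level by level, choosing truncation bounds and moduli at each level. It uses the context lemma to show that certain additional subcomputations terminate, and König's lemma to show that the analysis stops. It then builds a neighbourhood of functionals that secures the computation, selects a path by a counting argument, and verifies a counterexample in three further lemmas.

**What is new.** The contribution of this paper is a simpler proof, given in Section 4. We write down one family of inputs $F_s,G_{s,k}$, independent of the procedure under attack, on which bar recursion returns $k$. Two comparisons of finite computations then show that no left-well-founded procedure is correct on this family.

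The simplification comes from letting the input itself request the additional subcomputations, as queries whose answers it ignores. These subcomputations terminate by hypothesis, and they change no value. The moduli, the definedness lemma, the neighbourhoods and the counting argument all become unnecessary. The test inputs use no recursion, and the same argument covers both kinds of bar recursion.

Three ideas are retained from Longley's proof: growing the tree in a direction the computation has not seen, recognizing a node by the value at its child $0$, and relaying a fresh number to the root.

We assume only the basic laws that make nested sequential procedures a model of the typed $\lambda$-calculus. The second sentence of Theorem 1 also needs the known fact that terms of $\mathrm T+\min$ and $\mathrm W$ denote left-well-founded procedures ([4], [5, §6.3]). Section 5 proves this directly by Tait's method [7].

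## 2. Definitions

The setting is that of the main theorem of [4]. Types are built from the ground type $0$ by $\to$. We write $1=0\to0$ and $2=1\to0$.

### Procedures

*Nested sequential procedures* $p,q$ and *expressions* $e$ are the well-typed, possibly infinite terms given by

$$
p::=\lambda\vec x.\,e,\qquad 
e::=\bot\ \mid\ n\ \mid\ \mathsf{case}\ x\vec q\ \mathsf{of}\ (i\Rightarrow e_i)_{i\in\mathbb N}.
$$

We identify a ground procedure $\lambda.e$ with $e$. The subterms $x\vec q$ have ground type and are called *applications*. The branches $e_i$ are not part of the application.

A term is *left-well-founded* (LWF) if it has no infinite sequence of occurrences of applications, each properly contained in the previous one. Equivalently, these occurrences can be given ordinal *ranks* that strictly decrease on passing to a properly contained occurrence.

The procedure $p\cdot q$ is obtained by substituting $q$ for the first parameter of $p$ and normalizing. Substitution produces *meta-terms*, in which the scrutinee of a case may also be a $\beta$-redex or another meta-expression. Their head reduction uses the following rules, at the top of the term or in its scrutinee:

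$$
\begin{aligned}
(\lambda\vec x.E)\vec Q&\rightsquigarrow E[\vec Q/\vec x],\\
\mathsf{case}\ \bot\ \mathsf{of}\ (i\Rightarrow E_i)&\rightsquigarrow\bot,\\
\mathsf{case}\ n\ \mathsf{of}\ (i\Rightarrow E_i)&\rightsquigarrow E_n,\\
\mathsf{case}\ (\mathsf{case}\ D\ \mathsf{of}\ (i\Rightarrow E_i))\ \mathsf{of}\ (j\Rightarrow E'_j)
&\rightsquigarrow \mathsf{case}\ D\ \mathsf{of}\ (i\Rightarrow\mathsf{case}\ E_i\ \mathsf{of}\ (j\Rightarrow E'_j)).
\end{aligned}
$$

Normal forms are computed as for Böhm trees. In particular, a closed ground meta-term has normal form $n$ exactly when it head-reduces to $n$ in finitely many steps.

We use these standard laws of the model [5, §6.1].

* **(β)** Normalizing subterms first does not change the normal form.
* **(η)** Put $x^\eta=\lambda\vec y.\,\mathsf{case}\ x\,\vec y^{\,\eta}\ \mathsf{of}\ (i\Rightarrow i)$. Then $x^\eta[q/x]$ normalizes to $q$. For full argument lists, $x^\eta\cdot\vec q=\mathsf{case}\ x\vec q\ \mathsf{of}\ (i\Rightarrow i)$, and $p=\lambda\vec y.\,p\cdot\vec y^{\,\eta}$ when $\vec y$ is fresh.

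### Languages

Start from the simply typed $\lambda$-calculus with numerals, $\mathit{suc}$, $\mathit{pre}$ and $\mathit{ifzero}$. The language $\mathrm T+\min$ adds recursors $\mathit{rec}_\sigma$ and unbounded search $\min$. The language $\mathrm W$ adds loops $\mathit{while}_\sigma$ instead. Terms denote procedures: a variable $x$ denotes $x^\eta$, abstraction is interpreted by abstraction, and application by $\cdot$. The constants are described in Section 5.

The language $\mathrm T_0^{\rm str}$ is that of strict ground-type primitive recursion. We need only that it contains the base calculus and the call-by-value operator $\mathit{byval}:1\to1$, for which $\mathit{byval}\cdot P\cdot N$ is the normal form of $\mathsf{case}\ N\ \mathsf{of}\ (i\Rightarrow P\cdot i)$.

### Bar recursors

Fix a standard injective coding $t\mapsto\langle t\rangle$ of finite sequences of numbers. Write $tz$ for $t$ followed by $z$, and $tj^\omega$ for $t$ followed by infinitely many copies of $j$. Both operations are represented by fixed $\mathrm T_0^{\rm str}$ programs.

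For $F$ of type $2$, the *bar condition* on $t$ is

$$
F\cdot(t0^\omega)=F\cdot(t1^\omega)\quad\text{(Kohlenbach)},
\qquad\text{or}\qquad 
F\cdot(t0^\omega)<|t|\quad\text{(Spector)}.
$$

The *tree of $F$* consists of the sequences with no proper prefix satisfying the condition. A node is a *leaf* if it satisfies the condition itself, and is *internal* otherwise.

A *simplified weak bar recursor* is a closed procedure $\Psi:2\to2\to1$ such that, for all $\mathrm T_0^{\rm str}$-definable $F,G$ and all $t$ in the tree of $F$,

$$
\Psi\cdot F\cdot G\cdot\langle t\rangle=
\begin{cases}
2\langle t\rangle+1&\text{if $t$ is a leaf},\\
G\cdot(\lambda z.\,\Psi\cdot F\cdot G\cdot\langle tz\rangle)&\text{if $t$ is internal}.
\end{cases}
$$

The procedure $\Psi$ is not assumed to be computable.

## 3. Runs

This section fixes vocabulary for terminating computations.

A *decision tree* is a closed procedure $\lambda g.b$ of type $2$ whose applications all have the form $g\,m$, with $m$ a numeral. A *play* is a path from the root of $b$ to a numeral. It consists of finitely many *queries* $m_j$, their *answers* $a_j$, and a final *value* $v$. If $h\cdot m_j=a_j$ for all $j$, then $(\lambda g.b)\cdot h=v$ by (β).

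Let $\Psi=\lambda\mathsf F\,\mathsf G\,u.\,e$ be closed of type $2\to2\to1$. By typing, every variable in $e$ other than $\mathsf F$ and $\mathsf G$ has ground type.

Let $F,G$ be decision trees, $d$ an occurrence of an expression in $e$, and $\rho$ an assignment of numbers to the ground variables in scope. *Runs* of $(d,\rho)$ on $(F,G)$, and their *results*, are defined inductively.

1. If $d=n$, the empty run has result $n$.
2. If $d=\mathsf{case}\ z\ \mathsf{of}\ (i\Rightarrow d_i)$, a run of $(d_{\rho(z)},\rho)$ is a run of $(d,\rho)$, with the same result.
3. If $d=\mathsf{case}\ \mathsf H(\lambda z.c)\ \mathsf{of}\ (i\Rightarrow d_i)$, where $\mathsf H$ is $\mathsf F$ or $\mathsf G$, a run is a *call* followed by a *continuation*. The call consists of a play of the corresponding input $F$ or $G$, together with, for each query $m_j$, a run of $(c,\rho[z\mapsto m_j])$ whose result is the answer $a_j$. The continuation is a run of $(d_v,\rho)$, where $v$ is the value of the play. It supplies the result.

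In clause 3, the occurrence $\mathsf H(\lambda z.c)$ is the *site* of the call. The calls made in its subruns lie *inside* it, and their sites are properly contained in its site.

When we speak of the calls or answers of a run, we include those at all depths. There are only finitely many. By induction, $(d,\rho)$ has at most one run on $(F,G)$. A *run of $\Psi$* means a run of $(e,[u\mapsto\langle\,\rangle])$.

**Lemma 2.** *If $F,G$ are decision trees and $\Psi\cdot F\cdot G\cdot\langle\,\rangle=n$, then $\Psi$ has a run on $(F,G)$ with result $n$.*

*Proof.* This is the usual passage from small-step to big-step evaluation. Define $\Downarrow$ on closed ground meta-terms inductively by

$$
n\Downarrow n,\qquad
\frac{E[\vec Q/\vec x]\Downarrow n}{(\lambda\vec x.E)\vec Q\Downarrow n},\qquad
\frac{D\Downarrow a\qquad E_a\Downarrow n}{\mathsf{case}\ D\ \mathsf{of}\ (i\Rightarrow E_i)\Downarrow n}.
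$$

Inspection of the reduction rules shows that $D\rightsquigarrow D'$ and $D'\Downarrow n$ imply $D\Downarrow n$. By (β), the hypothesis therefore gives $e[F,G,\langle\,\rangle]\Downarrow n$, where the brackets indicate substitution for the free variables.

A derivation of $d[F,G,\rho]\Downarrow n$ yields a run of $(d,\rho)$ with result $n$, by induction on its height. Clauses 1 and 2 are immediate. In clause 3, the finite derivation for the scrutinee follows a play of the decision tree, and it derives $c[F,G,\rho[z\mapsto m_j]]\Downarrow a_j$ for each query. The other premise is $d_v[F,G,\rho]\Downarrow n$. Apply the induction hypothesis to these subderivations. ∎

## 4. The proof

### The test inputs

Let $S$ be the set of finite sequences with all entries at least $2$. For $s=(s_0,\dots,s_{n-1})\in S$, write $s|i$ for its prefix of length $i$. Define the *tag* of a sequence $t$ by

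$$\tau(t)=2\langle t0\rangle+1.$$

Distinct sequences have distinct tags. For $s\in S$ of length $n$ and $k\in\mathbb N$, define two decision trees.

> **$F_s(f)$:** Query $f(0),f(1),\dots$ in turn, stopping after the first query $f(i)$ for which $i=n$ or $f(i)\ne s_i$. Return $f(i)$ in the Kohlenbach case, and $i$ in the Spector case.
>
> **$G_{s,k}(g)$:** Query $g(0)$. If the answer is $\tau(s)$, return $k$. If it is $\tau(s|i)$ with $i<n$, query $g(s_i)$, and return $k$ if this answer is $k$. In all other cases return $0$.

Note that $G_{s,0}$ only ever returns $0$.

Both trees are $\mathrm T_0^{\rm str}$-definable, without any recursion. A query $g(m)$ whose answer is named $a$ is written $\mathit{byval}\,(\lambda a.\cdots)\,(g\,m)$. Comparisons of $a$ with fixed numerals are written with $\mathit{pre}$ and $\mathit{ifzero}$, and they evaluate away in each branch of the query.

**Lemma 3.** *Every simplified weak bar recursor $\Psi$ satisfies*

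$$
\Psi\cdot F_s\cdot G_{s,k}\cdot\langle\,\rangle=k\qquad\text{for all }s\in S,\ k\in\mathbb N. \tag{$*$}
$$

*Proof.* Put $B(t)=\Psi\cdot F_s\cdot G_{s,k}\cdot\langle t\rangle$, and let $t$ be a prefix of $s$. On a sequence beginning with $tj$, where $j\in\{0,1\}$, the procedure $F_s$ stops at $i=|t|$. It returns $j$ in the Kohlenbach case and $|t|$ in the Spector case. In either case, every prefix $t$ of $s$ is therefore internal and $t0$ is a leaf. So $B(t0)=\tau(t)$.

The recursion equation now gives $B(s)=k$. For $i<n$, it gives $B(s|i)=k$ whenever $B(s|(i+1))=k$. By downward induction, $B(s|0)=k$. ∎

### The descent

**Proposition 4.** *No closed LWF procedure $\Psi:2\to2\to1$ satisfies $(*)$.*

*Proof.* Suppose that $\Psi$ satisfies $(*)$. By Lemma 2, it has a run $R_s$ on $(F_s,G_{s,0})$ for every $s\in S$, with result $0$. Call a number *fresh* for $R_s$ if it is not an answer in $R_s$. All but finitely many numbers are fresh. An *$s$-call* is a call of $\mathsf G$ whose first answer is $\tau(s)$.

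**Step 1. The run $R_s$ contains an $s$-call.**

Suppose not, and take a fresh $k>0$. A play of $G_{s,0}$ whose first answer is not $\tau(s)$, and which has no answer $k$, is also a play of $G_{s,k}$. So $R_s$ is also the run of $\Psi$ on $(F_s,G_{s,k})$. By $(*)$ and Lemma 2 its result is $k$, a contradiction.

**Step 2. For each $s\in S$ there is $s'\in S$ such that the site of every $s'$-call in $R_{s'}$ is properly contained in the site of some $s$-call in $R_s$.**

Since $\tau$ is injective, we can choose $x\ge2$ with both $x$ and $\tau(sx)$ fresh for $R_s$. Put $s'=sx$. The definitions of the inputs give two facts.

* (a) $F_{s'}$ behaves exactly as $F_s$ unless it receives the answer $x$.
* (b) $G_{s',0}$ behaves exactly as $G_{s,0}$, except that after the first answer $\tau(s)$ it makes one extra query, $g(x)$, before returning the same value $0$.

It follows that $R_{s'}$ is $R_s$ with one extra query, and its subrun, added to each $s$-call.

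To check this, compare the two runs by induction on the subruns of $R_s$, showing also that corresponding subruns have equal results. At corresponding calls, equal queries receive equal answers by the induction hypothesis. None of these answers is $x$. By (a) and (b), the two plays therefore agree apart from the extra query, and they have the same value. The induction hypothesis then applies to the continuations.

Thus every call in $R_{s'}$ either comes from $R_s$, with the same site and first answer, or lies inside an $s$-call that comes from $R_s$. An $s'$-call must be of the second kind, because $\tau(s')$ is fresh for $R_s$.

**Step 3. The procedure $\Psi$ is not LWF.**

If it were, let $\alpha(s)$ be the largest rank of the site of an $s$-call in $R_s$. This ordinal exists by Step 1 and the finiteness of $R_s$. By Step 2, for every $s$ there is $s'$ with $\alpha(s')<\alpha(s)$. This is impossible. ∎

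Lemma 3 and Proposition 4 prove the first sentence of Theorem 1.

## 5. Iterative programs are left-well-founded

Write $d\rhd(i\Rightarrow e_i)$ for the normal form of $\mathsf{case}\ d\ \mathsf{of}\ (i\Rightarrow e_i)$. It is obtained from $d$ by replacing each numeral leaf $i$ that lies outside all applications by $e_i$. On full lists of possibly open arguments, the procedures denoted by the constants act as follows:

$$
\begin{aligned}
\mathit{suc}\cdot N&=N\rhd(i\Rightarrow i+1),\\
\mathit{pre}\cdot N&=N\rhd(i\Rightarrow\max(i-1,0)),\\
\mathit{ifzero}\cdot N\cdot A\cdot B&=N\rhd(0\Rightarrow A\mid i+1\Rightarrow B),\\
\mathit{rec}_\sigma\cdot X\cdot P\cdot N\cdot\vec Y&=N\rhd(i\Rightarrow X_i\cdot\vec Y),\\
\min\cdot\, P\cdot N&=N\rhd(i\Rightarrow M_i),\\
\mathit{while}_\sigma\cdot C\cdot X\cdot P\cdot\vec Y&=W_0.
\end{aligned}
$$

Here $X_0=X$, and $X_{i+1}$ is $P\cdot X_i\cdot i$ for $\mathit{rec}$ and $P\cdot X_i$ for $\mathit{while}$. The expressions $M_i$ and $W_i$ are the limits of the finite unfoldings of

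$$
\begin{aligned}
M_i&=(P\cdot i)\rhd(0\Rightarrow i\mid j+1\Rightarrow M_{i+1}),\\
W_i&=(C\cdot X_i)\rhd(0\Rightarrow W_{i+1}\mid j+1\Rightarrow X_i\cdot\vec Y).
\end{aligned}
$$

**Lemma 5.** *Every closed term of $\mathrm T+\min$ or $\mathrm W$ denotes an LWF procedure.*

*Proof.* Define *good* procedures, possibly open, by induction on types. A ground procedure is good if it is LWF. A procedure $p$ of function type is good if $p\cdot q$ is good for every good $q$.

*Every $x^\eta$ is good, and every good procedure is LWF.* We prove both claims by induction on the type, using (η). If $\vec q$ is a full list of good arguments, then these are LWF, and so is $x^\eta\cdot\vec q=\mathsf{case}\ x\vec q\ \mathsf{of}\ (i\Rightarrow i)$. If $p$ is good, then $p\cdot\vec y^{\,\eta}$ is LWF because the $\vec y^{\,\eta}$ are good. Hence $p=\lambda\vec y.\,p\cdot\vec y^{\,\eta}$ is LWF.

*Every constant is good.* This is clear for numerals. Give one of the other constants a full list of good arguments. Each $X_i$ is good, by induction on $i$. The result is therefore assembled by $\rhd$, possibly infinitely often, from numerals and the LWF pieces

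$$N,\quad A,\quad B,\quad P\cdot i,\quad C\cdot X_i,\quad X_i\cdot\vec Y.$$

The operation $\rhd$ never changes anything inside an application. So every application in the result is a copy of an application in one of the pieces, and cannot begin an infinite nested sequence. The result is LWF.

*Every term denotes a good procedure once good procedures are substituted for its free variables.* Use induction on the term and (β). Variables are covered by (η), constants by the previous paragraph, and applications by the definition of goodness. Applying an abstraction to a good argument extends the substitution by that argument, so the induction hypothesis applies to its body.

In particular, closed terms denote good procedures, and these are LWF. ∎

This completes the proof of Theorem 1.

## 6. Remarks

**Unsimplified bar recursors.** The usual bar recursor also takes a leaf function $L$, and passes the current node to $G$ as an additional argument. Take $L=\lambda z.\,\mathsf{case}\ z\ \mathsf{of}\ (i\Rightarrow2i+1)$, and let $G_{s,k}$ ignore the additional argument. Runs then also contain calls of $L$, each with one subrun. Since $L$ is the same in every test, the proof is unchanged.

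**Other models.** Longley [4, §4] transfers non-definability to other partial and total models, including the Kleene–Kreisel continuous functionals and the hereditarily effective operations. These transfers depend on Theorem 1 only through its statement, so they apply as before.
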